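\documentclass[oneside, 10pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=28mm]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\Cy}{\mathrm{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\I}{\mathrm{I}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\tors}{\operatorname{tors}}

\title[Tamagawa numbers and characters]{Tamagawa numbers and characters of torsion over function fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Angdinata and Melistas determined, family by family, what the torsion subgroup of a non-isotrivial elliptic curve $E/k(t)$ forces to divide its Tamagawa number $c(E)$. We obtain all of their divisibilities from one formula: $c(E)$ is divisible by the product of the orders of those characters of the torsion subgroup, taken up to sign, whose kernels are cyclic of order prime to the characteristic. The proof takes about a page, uses no classification or Weierstrass computation, and works over every global function field $K$. In particular, in characteristic greater than $3$, the integer $|E(K)_{\tors}|^2$ divides $c(E)$ unless the torsion subgroup has order $2$, $3$ or $4$. We also prove, without a computer, that the divisibilities over $k(t)$ are best possible.
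\end{abstract}

\maketitle

\section{Introduction}

Let $K$ be a global function field with constant field $k$ of characteristic $p$, and let $E/K$ be an elliptic curve. For a place $v$ of $K$, write $E_0(K_v)$ for the group of points over the completion $K_v$ with non-singular reduction. Put $c_v(E) := [E(K_v) : E_0(K_v)]$, and call $c(E) := \prod_v c_v(E)$ the \emph{Tamagawa number} of $E$. The curve is \emph{non-isotrivial} if its $j$-invariant does not lie in $k$. We write $\Cy_n$ for a cyclic group with $n$ elements.

The ratio $c(E)/|E(K)_{\tors}|^2$ is a factor in the Birch--Swinnerton-Dyer formula, which raises the question of how far it is from being an integer. Cancellation between Tamagawa numbers and torsion over number fields was investigated by Lorenzini \cite{Lor11}. Over function fields, Angdinata and Melistas recently proved the case $K = k(t)$ of the following theorem \cite[Theorem 1.2]{AM26}.

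\begin{theorem}
\label{thm:square}
Suppose that $p > 3$. If $E/K$ is non-isotrivial and $E(K)_{\tors}$ does not have order $2$, $3$ or $4$, then $c(E)$ is a multiple of $|E(K)_{\tors}|^2$.
\end{theorem}

They read it off from a finer statement \cite[Theorem 1.3]{AM26}. Each of the $38$ entries below is called a \emph{family}. As in \cite{AM26}, the field $k$ varies within a family, subject to the condition in brackets.

\begin{theorem}
\label{thm:table}
Every non-isotrivial $E/k(t)$ with torsion subgroup $T \ne 0$ belongs to one of the families below. In each family, the greatest common divisor of the numbers $c(E)$ is the integer shown.
\[
\begin{array}{|c|lll|}
\hline
\Cy_2 & 2 \ \ [\text{any } p] & & \\
\Cy_3 & 3 \ \ [\text{any } p] & & \\
\Cy_4 & 2^3 \ \ [p \ne 2] & 2^2 \ \ [p = 2] & \\
\Cy_5 & 5^2 \ \ [\text{any } p] & & \\
\Cy_6 & 6^2 \ \ [p \ne 2, 3] & 2 \cdot 6 \ \ [p = 2] & 3 \cdot 6 \ \ [p = 3] \\
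\Cy_7 & 7^3 \ \ [\text{any } p] & & \\
\Cy_8 & 8^3 \ \ [p \ne 2] & 8^2 \ \ [p = 2] & \\
\Cy_9 & 3 \cdot 9^3 \ \ [p \ne 3] & 9^3 \ \ [p = 3] & \\
\Cy_{10} & 5 \cdot 10^3 \ \ [p \ne 2, 5] & 2 \cdot 10^2 \ \ [p = 2] & 5^2 \cdot 10^2 \ \ [p = 5] \\
\Cy_{11} & & 11^5 \ \ [p = 11] & \\
\Cy_{12} & 12^4 \ \ [p \ne 2, 3] & 2^2 \cdot 12^2 \ \ [p = 2] & 3 \cdot 6 \cdot 12^2 \ \ [p = 3] \\
\Cy_{14} & & 2 \cdot 14^3 \ \ [p = 2] & 7^3 \cdot 14^3 \ \ [p = 7] \\
\Cy_{15} & & 3 \cdot 15^4 \ \ [p = 3] & 5^2 \cdot 15^4 \ \ [p = 5] \\
\Cy_{18} & & 2^2 \cdot 3 \cdot 18^3 \ \ [p = 2] & \\
\hline
\Cy_2 \oplus \Cy_2 & 2^3 \ \ [p \ne 2] & & \\
\Cy_4 \oplus \Cy_2 & 2^2 \cdot 4^2 \ \ [p \ne 2] & & \\
\Cy_6 \oplus \Cy_2 & 2^3 \cdot 6^3 \ \ [p \ne 2, 3] & 6^3 \ \ [p = 3] & \\
\Cy_8 \oplus \Cy_2 & 2^{16} \ \ [p \ne 2] & & \\
\Cy_{10} \oplus \Cy_2 & & 10^6 \ \ [p = 5] & \\
\Cy_{12} \oplus \Cy_2 & & 6^2 \cdot 12^4 \ \ [p = 3] & \\
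\Cy_3 \oplus \Cy_3 & 3^4 \ \ [p \ne 3] & & \\
\Cy_6 \oplus \Cy_3 & 3^4 \cdot 6^4 \ \ [p \ne 2, 3] & 6^4 \ \ [p = 2] & \\
\Cy_4 \oplus \Cy_4 & 4^6 \ \ [p \ne 2] & & \\
\Cy_5 \oplus \Cy_5 & 5^{12} \ \ [p \ne 5] & & \\
\Cy_{10} \oplus \Cy_5 & & 10^{12} \ \ [p = 2] & \\
\hline
\end{array}
\]
\end{theorem}

The list of families is due to Cox and Parry \cite{CP80} and McDonald \cite{McD18}. It is quoted in \cite{AM26}, and we quote it too. The divisibilities are proved in \cite{AM26} by running Tate's algorithm on a parameterisation of each of the $25$ groups in turn, and sharpness is shown by computer-aided examples.

We replace this case analysis by a single statement. A \emph{character} of a finite abelian group $T$ is a homomorphism $\chi : T \to \Q/\Z$. Call it \emph{admissible} if its kernel is cyclic of order prime to $p$, and put
\[ c(T, p) := \prod_{\{\pm\chi\}} \ord(\chi), \]
where the product runs over the admissible characters of $T$ up to sign.

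\begin{theorem}
\label{thm:general}
If $E/K$ is non-isotrivial and $T \subseteq E(K)$ is a finite subgroup, then $c(T, p)$ divides $c(E)$.
\end{theorem}

The integers in Theorem \ref{thm:table} are exactly the values of $c(T, p)$. Theorem \ref{thm:general} also shows that a rational point of odd prime order $N$ forces $N^{(N - 1)/2} \mid c(E)$. This contains \cite[Theorem 1.4]{AM26}, which gives $N^2 \mid c(E)$ for $5 \le N \le 101$ and $N \ne p$. Finally, the proof of Theorem \ref{thm:square} gives $c(E)/|E(K)_{\tors}|^2 \in \Z[\tfrac16]$ in every characteristic, so \cite[Conjecture 1.5]{AM26} holds for every curve satisfying the Birch--Swinnerton-Dyer formula.

The idea is as follows. Each pole of $j$ defines a character of $E[n]$, which records the component of the fibre that a point meets. Torsion points have height zero, and this forces the set of these characters to be stable under all automorphisms of the abstract group $E[n]$. Since $j$ has at least one pole, every character of order $n$ must occur.

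The closest precedent is due to Miranda \cite{Mir92}. He used the same height relation, together with the non-vanishing of generalised Bernoulli numbers, to show that a section of prime order on a complex semistable elliptic surface is equidistributed among the non-identity components. Miranda and Stiller \cite{MS93} reproved this on the modular surface. Proposition \ref{prop:all} can likewise be deduced from Igusa's theory of modular curves in characteristic $p$ \cite{Igu59, Igu68}, which we do not use. Expanding local heights in Fourier series is a device of Hindry and Silverman \cite{HS88}. What is added here is the symmetry argument, which treats composite orders, non-cyclic groups and $p$-torsion at once, and the resulting formula for $c(T, p)$.

Section \ref{sec:background} recalls standard facts and Section \ref{sec:characters} contains the main argument. Sections \ref{sec:semistable} and \ref{sec:exceptional} serve only to prove sharpness in Theorem \ref{thm:table}. A reader interested in the divisibilities can pass directly from Section \ref{sec:characters} to Section \ref{sec:proofs}.

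\subsection*{AI declaration}

This paper was written by an AI system. No computer algebra or formal verification was used.

\section{Background}
\label{sec:background}

From now on $E/K$ is non-isotrivial, with $j$-invariant $j$. In particular $E$ is ordinary, its only automorphisms are $\pm 1$, and $j$ has a pole.

We first recall Tate's uniformisation \cite{Tat95}, \cite[Sections V.3--V.5]{Sil94}. Let $v$ be a pole of $j$, normalised so that $v(K^\times) = \Z$, and put $n_v := -v(j) > 0$. There is a unique $q_v \in K_v$ with $v(q_v) = n_v$ such that $E$ becomes isomorphic to the Tate curve with parameter $q_v$ over a finite extension $F$ of $K_v$. The isomorphism is unique up to sign. It identifies $E(\overline{K}_v)$ with $\overline{K}_v^\times/q_v^\Z$, and $E_0(F)$ with the group of units of $F$. Define
\[ \chi_v : E(\overline{K}_v) \to \Q/\Z, \qquad u \mapsto v(u)/v(q_v). \]
This homomorphism is well defined up to sign. The same definition applies to a pole $w$ of $j$ in a finite extension of $\overline{k}K$, and $\chi_w = \pm\chi_v$ on $E(K)$ if $w$ lies above $v$. For a finite subgroup $T \subseteq E(K)$, let $d_v(T)$ be the order of $\chi_v|_T$.

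\begin{lemma}
\label{lem:local}
The integer $d_v(T)$ divides $c_v(E)$.
\end{lemma}

\begin{proof}
The N\'eron mapping property gives a homomorphism from the base change of the N\'eron model over $K_v$ to the N\'eron model over $F$. It preserves identity components, so $E_0(K_v) \subseteq E_0(F) \subseteq \ker\chi_v$. Hence $\chi_v(T)$ is a subquotient of $E(K_v)/E_0(K_v)$.
\end{proof}

Next let $L$ be a finite extension of $\overline{k}K$ over which $E$ is semistable. The singular fibres of the associated minimal elliptic surface lie over the poles $w$ of $j$. The fibre over $w$ is a cycle of $n_w$ components, and a section $P$ meets the one numbered $i_w = n_w\chi_w(P)$, where $0 \le i_w < n_w$. Shioda's formula \cite[Theorem 8.6]{Shi90}, valid in every characteristic, gives the canonical height of $P$ as
\[ 2h + 2(P \cdot O) - \sum_w i_w(n_w - i_w)/n_w. \]
Here $h$ is the Euler characteristic of the structure sheaf of the surface, and $(P \cdot O)$ is the intersection number with the zero section. Let $B$ be the function on $\mathbb{R}/\Z$ given by $x^2 - x + \tfrac16$ for $0 \le x \le 1$. Torsion points have height zero, so
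\begin{equation}
\label{eq:height}
\sum_w n_wB(\chi_w(P)) = \frac16\sum_w n_w - 2h - 2(P \cdot O), \qquad P \in E(L)_{\tors}.
\end{equation}
For $P \ne O$, the number $(P \cdot O)$ counts the pairs $(w, r)$, with $w$ any place of $L$ and $r \ge 1$, such that $P$ lies in the $r$-th subgroup $E_r(L_w)$ of the formal group filtration. All torsion in these subgroups has $p$-power order \cite[Propositions IV.3.2 and VII.2.2]{Sil09}.

The rest of this section is needed only for Theorem \ref{thm:table}.

\begin{theorem}[Cox and Parry \cite{CP80}, McDonald \cite{McD18}]
\label{thm:torsion}
The pairs $(T, p)$ with $T \ne 0$ the torsion subgroup of a non-isotrivial curve over some $k(t)$ are those listed in Theorem \ref{thm:table}. If such a $T$ is cyclic, or is $\Cy_n \oplus \Cy_2$ with $n \le 8$, then $T$ embeds in $E(\F_p(t))$ for some non-isotrivial $E/\F_p(t)$.
\end{theorem}

See \cite[Theorems 1.13, 4.3 and 4.6, Tables 1--4 and 14]{McD18}. As noted in \cite[Remark 2.3]{AM26}, two of the pairs appear only in the last two of these theorems.

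For a power $r$ of $p$, let $A^{(r)}$ be obtained from a non-isotrivial curve $A/K$ by raising its coefficients to the $r$-th power. Frobenius embeds $A(K)$ in $A^{(r)}(K)$. If $p$ is odd and $A$ is given by $y^2 = f(x)$, then its \emph{Hasse invariant} is the coefficient of $x^{p - 1}$ in $f^{(p - 1)/2}$. If this is a $(p - 1)$-th power in $K^\times$, then $A^{(p)}(K)$ has a point of order $p$ \cite[Lecture 1, Proposition 7.3]{Ulm11}. We also use the output of Tate's algorithm \cite[Section IV.9]{Sil94}. In particular, $c_v(E)$ divides $n_v$ at a multiplicative place, and $c_v(E) \le 4$ at an additive place.

\section{Characters of torsion}
\label{sec:characters}

Fix $n \ge 1$ and put $G := E(\overline{K})[n]$. Let $L$ be a finite extension of $\overline{k}K$, not necessarily separable, such that $E/L$ is semistable and $G \subseteq E(L)$.

\begin{lemma}
\label{lem:group}
The characters of $G$ of order $n$ form a single orbit under $\Aut(G)$, and every character of $G$ is a multiple of one of them. Every admissible character of a subgroup $T \subseteq G$ extends to one of them.
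\end{lemma}

\begin{proof}
By treating the primary parts separately, we may assume that $n = \ell^a > 1$ for a prime $\ell$. Then $G$ is free over $\Z/n\Z$, of rank $2$ if $\ell \ne p$ and of rank $1$ if $\ell = p$. So is its character group, in which the elements of order $n$ are those that belong to a basis. This gives the first sentence.

Let $\chi$ be an admissible character of $T$. The group $G[\ell]$ is either non-cyclic or of order $p$, so it contains a point $Q \notin \ker\chi$. If $Q \notin T$, extend $\chi$ to $T \oplus \langle Q\rangle$ by $\chi(Q) := 1/\ell$. Now extend $\chi$ arbitrarily to $G$. Since $\chi(Q) \ne 0$ and $Q \in \ell^{a - 1}G$, the extension has order $n$.
\end{proof}

\begin{proposition}
\label{prop:all}
Every character of $G$ of order $n$ equals $\pm\chi_w|_G$ for some pole $w$ of $j$ in $L$.
\end{proposition}

\begin{proof}
For $P \in G$, the number $(P \cdot O)$ depends only on the order of $P$. Indeed, it vanishes unless that order is a power of $p$. Two points of the same $p$-power order generate the same subgroup of $G$, so they lie in the same groups $E_r(L_w)$. Hence, by \eqref{eq:height}, the function
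\[ H(P) := \sum_w n_wB(\chi_w(P)) \]
on $G$ is invariant under $\Aut(G)$.

The Fourier series of $B$ converges absolutely, so M\"obius inversion applies to it:
\[ B(x) = \frac{1}{\pi^2}\sum_{a \ge 1}\frac{\cos 2\pi ax}{a^2}, \qquad \cos 2\pi x = \pi^2\sum_{a \ge 1}\frac{\mu(a)}{a^2}B(ax). \]
It follows that
\[ \sum_w \frac{n_w}{2}\left(e^{2\pi i\chi_w(P)} + e^{-2\pi i\chi_w(P)}\right) = \pi^2\sum_{a \ge 1}\frac{\mu(a)}{a^2}H(aP). \]
The right side is invariant under $\Aut(G)$. On the left, distinct characters are linearly independent and every $n_w$ is positive. Therefore the set of characters $\pm\chi_w|_G$ is stable under $\Aut(G)$.

This set contains a character of order $n$, because $j$ has a pole $w$, and an $n$-th root of $q_w$ gives a point $P \in G$ with $\chi_w(P) = 1/n$. By Lemma \ref{lem:group}, it contains them all.
\end{proof}

\begin{proposition}
\label{prop:divides}
Let $T \subseteq E(K)$ be a finite subgroup. Then $c(T, p)$ divides $\prod_v d_v(T)$, where $v$ runs over the poles of $j$ in $K$.
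\end{proposition}

\begin{proof}
Choose $n$ with $T \subseteq G$. By Lemma \ref{lem:group} and Proposition \ref{prop:all}, each admissible character of $T$ is $\pm\chi_w|_T$ for some $w$, and hence is $\pm\chi_v|_T$ for the place $v$ below $w$. A place $v$ determines the pair $\pm\chi_v|_T$, so distinct pairs come from distinct places.
\end{proof}

\section{Sharpness in semistable families}
\label{sec:semistable}

A \emph{witness} for $(T, p)$ is a non-isotrivial curve $E/k(t)$ in characteristic $p$ with $T \subseteq E(k(t))$ and $c(E) \le c(T, p)$.

\begin{lemma}
\label{lem:witness}
A witness satisfies $c(E) = c(T, p)$ and $E(k(t))_{\tors} = T$.
\end{lemma}

\begin{proof}
Let $T'$ be the full torsion subgroup. Proposition \ref{prop:divides} and Lemma \ref{lem:local} give
\[ c(T, p) \le \prod_v d_v(T) \le \prod_v d_v(T') \le c(E), \]
so equality holds throughout. Choose $n$ with $T' \subseteq G$. If $T \ne T'$, then some character of $G$ vanishes on $T$ but not on $T'$. It is a multiple of some $\chi_w$, by Lemma \ref{lem:group} and Proposition \ref{prop:all}. Then $d_v(T) < d_v(T')$ at the place $v$ below $w$, a contradiction.
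\end{proof}

In most families, a witness is obtained by shrinking the field of definition of any member. Suppose that $T \subseteq E(K)$ contains a point $P$ of order at least $3$, and fix such a point. The pair $(E, P)$ has a unique \emph{normal form}, in which $P = (0, 0)$ and $E$ is given by
\[ y^2 + xy + by = x^3 \qquad \text{or} \qquad y^2 + (1 - a)xy - by = x^3 - bx^2, \]
according as $P$ has order $3$ or more. Call $(E, T)$ \emph{reduced} if $K$ is generated over $k$ by the coefficients of the normal form and the coordinates in it of the points of $T$. Every pair descends to a reduced pair over the subfield that these elements generate. If $K = k(t)$, then this subfield is again rational, by L\"uroth's theorem.

For a pole $v$ of $j$, choose a $k$-embedding $\overline{k} \to \overline{K}_v$. Each point of $T_v := \ker(\chi_v|_T)$ is represented on the Tate curve by a unique root of unity. This gives an injection $\iota_v : T_v \to \overline{k}^\times$, so $\chi_v|_T$ is admissible. By changing the sign of the uniformisation or the embedding of $\overline{k}$, we may replace $(\chi_v, \iota_v)$ by
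\begin{equation}
\label{eq:choices}
(-\chi_v, \iota_v^{-1}) \qquad \text{or} \qquad (\chi_v, \iota_v^{|k|}).
\end{equation}
The next lemma is a form of the classical description of the cusps of a modular curve; compare \cite[Chapter 10]{KM85}.

\begin{lemma}
\label{lem:cusp}
If $(E, T)$ is reduced, then $n_v \le d_v(T)$, and $v$ is determined by the pair $(\chi_v|_T, \iota_v)$.
\end{lemma}

\begin{proof}
Put $d := d_v(T)$. Choose $Q \in T$ with $\chi_v(Q) = 1/d$, and represent it by $u \in \overline{K}_v^\times$ with $v(u) = n_v/d$. Then $q_v = u^d/\iota_v(dQ)$. Every point of $T$ has the form $aQ + R$ with $R \in T_v$, and is represented by $u^a\iota_v(R)$.

Let $k'$ be the field generated over $k$ by the values of $\iota_v$. Tate's series express the coefficients of the Tate curve and the coordinates of the points of $T$ as elements of $k'((u))$, and these Laurent series depend only on $\chi_v|_T$, $\iota_v$ and $Q$. Passing to the normal form, the same holds for the generators of $K$. So these data determine an embedding $K \to k'((u))$, and the $u$-adic valuation induces the place $v$. Finally, $\Z = v(K^\times) \subseteq v(u)\Z$ gives $v(u) \le 1$.
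\end{proof}

\begin{proposition}
\label{prop:semistable}
There is a witness for each of the following pairs $(T, p)$.
\begin{enumerate}
\item The pairs in Theorem \ref{thm:table} with $T = \Cy_n \oplus \Cy_m$ and $m \ge 3$.
\item $(\Cy_n, 83)$ for $n = 5, \dots, 10, 12$, and $(\Cy_n \oplus \Cy_2, 83)$ for $n = 4, 6, 8$.
\item $(\Cy_{10}, 2)$, $(\Cy_{14}, 2)$, $(\Cy_{18}, 2)$, $(\Cy_{12}, 3)$, $(\Cy_{15}, 3)$ and $(\Cy_{12} \oplus \Cy_2, 3)$.
\end{enumerate}
\end{proposition}

\begin{proof}
Take a non-isotrivial $E/k(t)$ with $T \subseteq E(k(t))$, where $k = \F_p$ in cases (2) and (3). Theorem \ref{thm:torsion} supplies one, except for the last pair. For that pair, take $A^{(3)}$, where $A$ is $y^2 = x(x + a^2)(x + b^2)$ with $a = t^2 - 1$ and $b = t$. The curve $A$ has full $2$-torsion, the point $(ab, ab(a + b))$ of order $4$, and Hasse invariant $(t^2 + 1)^2$. In all cases we may assume that $(E, T)$ is reduced.

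The curve $E$ is semistable. Indeed, at an additive place $E_0(K_v)$ is a pro-$p$ group, so the prime-to-$p$ part of $T$ embeds in a group of order $c_v(E) \le 4$. This leaves only $(\Cy_{12}, 3)$, with component group $\Cy_4$. The type would then be $\I_r^*$ with $r$ odd, so $v$ would be a pole of $j$. Admissibility gives $3 \mid d_v(T)$, contradicting Lemma \ref{lem:local}.

Lemma \ref{lem:cusp} now gives $c(E) \le \prod_v d_v(T)$. It remains to show that each non-zero admissible $\chi$ equals $\pm\chi_v|_T$ for at most one $v$. By the same lemma, it suffices to show that $\chi_v|_T = \chi$ determines $\iota_v$ up to the changes \eqref{eq:choices}. Let $e := |\ker\chi|$.

In case (1), choose $S \in E[m] \subseteq T$ with $\chi(S) = 1/m$. On the Tate curve, the Weil pairing of $R \in T_v[m]$ with $S$ is $\iota_v(R)$, under a suitable fixed sign convention. So $\chi$ determines $\iota_v$ on $T_v[m]$. This determines $\iota_v$, since either $e = m$, or $e = 2m$ with $m$ odd.

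In cases (2) and (3), note that $(\Z/e\Z)^\times$ permutes the injections $\ker\chi \to \overline{k}^\times$ transitively. We have $e \in \{1, \dots, 6, 8\}$ for $p = 83$, $e \in \{1, 3, 5, 7, 9\}$ for $p = 2$, and $e \in \{1, 2, 4, 5\}$ for $p = 3$. Thus $p$ generates $(\Z/e\Z)^\times$ unless $(p, e)$ is $(83, 8)$ or $(2, 7)$. In those two cases $\chi = -\chi$, and $p$ and $-1$ together generate $(\Z/e\Z)^\times$.
\end{proof}

\section{Sharpness in exceptional families}
\label{sec:exceptional}

Proposition \ref{prop:semistable} covers $22$ families. In the other $16$, additive fibres have to be controlled. In thirteen of them we remove these fibres by a base change in which the multiplicative places stay inert. Substitutions of the following shape occur in several examples of \cite{AM26}.

\begin{lemma}
\label{lem:kummer}
Let $Z \subseteq \overline{\F}_p$ be finite, let $s_0 \in \overline{\F}_p \setminus Z$, and let $d \ge 1$ be prime to $p$. There are a finite field $k \supseteq Z \cup \{s_0\}$ and $\alpha \in k^\times$ such that $s_0 + \alpha t^d - \rho$ is irreducible over $k$ for all $\rho \in Z$.
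\end{lemma}

\begin{proof}
Let $k_0$ be a finite field containing $Z$, $s_0$ and the $d$-th roots of unity. Let $k$ be its extension of degree $d$, and let $\alpha$ generate $k^\times$. Each $\rho - s_0 \in k_0^\times$ is a $d$-th power in $k$, so $(\rho - s_0)/\alpha$ has order $d$ in $k^\times/(k^\times)^d$. Kummer theory concludes.
\end{proof}

In characteristic $2$, let $D_g$ be the curve $y^2 + xy = x^3 + g$, which has $c_4 = 1$ and $\Delta = g$. Doubling acts by $x \mapsto x^2 + g/x^2$. Hence $(f, f^2)$ has order $4$ on $D_{f^4}$. If $f = s^2 + s$, then the point with $x = s^2f$ and $y = x(x + s^2)$ has order $8$ on $D_{f^8}$. For $S = \sigma^2 + \sigma$, substituting $(x + S, y + \sigma x + \sigma^2S)$ for $(x, y)$ turns $D_g$ into
\begin{equation}
\label{eq:two}
y^2 + xy + Sy = x^3 + (g + S^4 + S^3).
\end{equation}

\begin{proposition}
\label{prop:tame}
Each pair $(T, p)$ in the table below, other than $(\Cy_{12}, 2)$ and $(\Cy_{15}, 5)$, has a witness. Each of these two families contains two curves whose Tamagawa numbers have greatest common divisor dividing $c(T, p)$.
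\end{proposition}

{\footnotesize
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{|c|l|l|c|c|c|}
\hline
p & (T; r) & A/\F_p(s) & c_4 & \Delta & d \\
\hline
2 & (\Cy_3; 1), (\Cy_6; 2) & y^2 + xy + sy = x^3 & 1 & s^3(s + 1) & 3 \\
2 & (\Cy_{12}; 4) & y^2 + xy + (s^2 + s)y = x^3 & 1 & (s^2 + s)^3(s^2 + s + 1) & 3 \\
3 & (\Cy_2; 1), (\Cy_6; 3) & y^2 = x^3 + x^2 + sx & 1 & s^2(s - 1) & 4 \\
3 & (\Cy_2 \oplus \Cy_2; 1), (\Cy_6 \oplus \Cy_2; 3) & y^2 = x(x - s)(x + s + 1) & 1 & (s^3 - s)^2 & 2 \\
3 & (\Cy_4; 1) & y^2 + xy + sy = x^3 + sx^2 & (s + 1)^2 & s^4(s - 1) & 2 \\
5 & (\Cy_{10}; 5) & y^2 = x^3 + sx^2 + 2(s^2 - 1)x & 1 & (s^2 - 1)^2(s^2 + 1) & 2 \\
5 & (\Cy_{10} \oplus \Cy_2; 5) & y^2 = x^3 + 3x + s^3 - s^{-3} & 1 & (s^6 + 1)^2/s^6 & 2 \\
5 & (\Cy_{15}; 5) & y^2 + xy + (s^4 - 1)y = x^3 & s^4 & (s^4 - 1)^3(s^4 + 1) & 3 \\
7 & (\Cy_{14}; 7) & y^2 = x^3 + sx^2 + (s^2 - s^{-1})x & (s^3 + 2)/s & (s^3 - 1)^2(s^3 + 1)/s^3 & 4 \\
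11 & (\Cy_{11}; 11) & y^2 = x^3 + sx + 5s^{-1} & s & (s^5 + 1)/s^2 & 12 \\
\hline
\end{array}
\]
}

\begin{proof}
The table gives $c_4$ and $\Delta$ up to constant factors. Apply Lemma \ref{lem:kummer} to the set $Z$ of zeros of $\Delta$, taking $s_0 = 0$ whenever $0 \notin Z$. Let $E/k(t)$ be obtained from $A^{(r)}$ by putting $s = s_0 + \alpha t^d$.

We first check that $T \subseteq E(k(t))$. When the prime-to-$p$ part of $T$ is cyclic and non-zero, it is generated by $(0, 0)$. In the two non-cyclic rows the cubic splits over $k(s)$; for $p = 5$ its roots are $z^{-1} - z$ with $z^3 = s^3$. When $r = p$ is odd, the Hasse invariant of $A$ is $1$, except that it is $s^4$ for $\Cy_{15}$, so there is a point of order $p$. In the first row, $(s^2, s^3)$ has order $2$ on $A^{(2)}$. In the second, $A \cong D_\Delta$ by \eqref{eq:two}, so $A^{(4)}$ has a point of order $4$.

The coefficients $a_i$ of $A$ have poles only at places $v$ of $k(s)$ that are totally ramified in $k(t)$. Outside the row for $\Cy_4$, each such pole satisfies $12v(a_i) \ge iv(\Delta)$ for all $i$, and $12 \mid dv(\Delta)$. So a rescaling gives good reduction above it. For $\Cy_4$, rescaling by $t$ gives type $\I_2$ at infinity.

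A zero of $\Delta$ of multiplicity $\nu$ is not a zero of $c_4$, and has a single place of $k(t)$ above it. There $E$ has type $\I_{r\nu}$. Hence $c(E)$ divides the product of the numbers $r\nu$ over $Z$, doubled in the case of $\Cy_4$. This bound equals $c(T, p)$, except that it is $4c(T, p)$ for $\Cy_{12}$ and $25c(T, p)$ for $\Cy_{15}$.

In these two cases, consider also $A^{(r)}$ over $\F_p(s)$ itself. The polynomial $s^2 + s + 1$ is irreducible over $\F_2$, and $s^4 + 1$ has two irreducible factors over $\F_5$. So the finite places contribute a divisor of $c(T, p)$. At infinity $a_3$ has degree $8$ or $20$, so a rescaling gives $v(a_1) > 0$ and $v(a_3) = 1$, which is type $\mathrm{IV}$. Hence $c(A^{(r)})$ divides $3c(T, p)$, and $3$ is prime to $4$ and $25$. Both curves have torsion subgroup exactly $T$, because Theorem \ref{thm:torsion} allows no group properly containing $T$ in that characteristic.
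\end{proof}

\begin{proposition}
\label{prop:wild}
There are witnesses for $(\Cy_4, 2)$, $(\Cy_8, 2)$ and $(\Cy_9, 3)$.
\end{proposition}

\begin{proof}
Let $p = 2$, let $k := \F_2[\alpha]/(\alpha^5 + \alpha^2 + 1)$, and put $R := t^2 + t$. Traces are taken down to $\F_2$. If $U = X^4 + X^3 + \cdots$ is irreducible over $k$, then its roots have trace $1$, so $U(R)$ is irreducible over $k$.

This applies to $X^4 + X^3 + X^2 + X + 1$. It also applies to $X^4 + X^3 + \beta^3$ when $\beta \in k$ has trace $1$. Indeed, putting $X = \beta/W$ leads to $W^4 + W + \beta$. This is a translate of the irreducible $W^4 + W + 1$, since $W \mapsto W^4 + W$ maps $k$ onto its elements of trace $0$. The elements $\alpha^{21} = \alpha^4 + \alpha^3$ and $\alpha^6 = \alpha^3 + \alpha$ have trace $1$, and their cubes are $\alpha$ and $\alpha + 1$. Hence
\[ f := R^4 + R^3 + R^2 + R + 1, \qquad s := R^4 + R^3 + \alpha, \qquad s + 1 \]
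are irreducible over $k$. Take $E := D_g$, with $g := f^4$ for $\Cy_4$ and $g := (s^2 + s)^8$ for $\Cy_8$. The finite bad places are one of type $\I_4$, or two of type $\I_8$. At infinity, use \eqref{eq:two} with $S = R^4$ or $S = R^{16}$. Then $a_3$ and $a_6$ are monic of degrees $(8, 16)$ or $(32, 64)$. Rescaling by $t^3$ or $t^{11}$ gives $v(a_3) = 1$ and $v(a_6) = 2$. The type is $\mathrm{IV}$, and $c_v(E) = 1$ because $Y^2 + Y + 1$ has no root in $k$.

Now let $p = 3$, choose $\alpha \in k := \F_{27}$ with non-zero trace to $\F_3$, and put $s := t^3 - t + \alpha$ and $g := s^3 - s$. Let $A$ be the curve $y^2 = x^3 + x^2 + g$, with $c_4 = 1$ and $\Delta = -g$, and take $E := A^{(9)}$. On $E$, the $3$-division polynomial is $z := x^3 + g^9$, and tripling acts by $x \mapsto z - g^9x^3/z^2$. With $b := 1/s - 1$, the point $(g^2(b - g), g^2b(s - 1))$ lies on $E$, and its triple has $x = -g^3$. So it has order $9$. The Artin--Schreier polynomials $s$ and $s \pm 1$ are irreducible over $k$, so there are three finite bad places, each of type $\I_9$.

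At infinity, substitute $x - s - t^2$ for $x$ in $A$, so that $a_4$ has degree $3$ and $a_6 = (s + t^2)^2 - t^6 - s$ has degree $5$. After rescaling by $t$, the valuations of $(a_2, a_4, a_6)$ are $(2, 1, 1)$. So $E$ has an equation whose coefficients are ninth powers with valuations $(18, 9, 9)$. Substituting $x - a_6^{1/3}$ for $x$ gives $(18, 9, 12)$, and the new $a_6$ is a cube. Repeating this step gives $(18, 9, 13)$, which rescales to $(14, 1, 1)$. The type is $\mathrm{II}$, so $c_v(E) = 1$.
\end{proof}

\section{Proofs of main results}
\label{sec:proofs}

\begin{proof}[Proof of Theorem \ref{thm:general}]
Combine Proposition \ref{prop:divides} with Lemma \ref{lem:local}.
\end{proof}

To evaluate $c(T, p)$, let $N_d$ be the number of admissible characters of order $d$, so that
\begin{equation}
\label{eq:count}
c(T, p) = 2^{N_2}\prod_{d \ge 3}d^{N_d/2}.
\end{equation}
A character is admissible exactly when each of its primary components is, so $N_d$ is a product over the primary parts of $T$. For the primary parts that occur in Theorem \ref{thm:table}, the non-zero counts are as follows.
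\[
\renewcommand{\arraystretch}{1.15}
\begin{array}{|l|l|}
\hline
\Cy_{\ell^a}, \ \ell \ne p & N_d = \varphi(d) \text{ for each } d \mid \ell^a \\
\Cy_{p^a} & N_{p^a} = \varphi(p^a) \\
\Cy_m \oplus \Cy_m, \ m = 2, 3, 4, 5 & N_m = 3, 8, 12, 24 \text{ respectively} \\
\Cy_4 \oplus \Cy_2 & N_4 = 4, \ N_2 = 2 \\
\Cy_8 \oplus \Cy_2 & N_8 = 8, \ N_4 = 2, \ N_2 = 2 \\
\hline
\end{array}
\]
Substituting in \eqref{eq:count} gives the integers in Theorem \ref{thm:table}. For example, $c(\Cy_{12}, p)$ is $12^2 \cdot 6 \cdot 4 \cdot 3 \cdot 2 = 12^4$ for $p > 3$. For $p = 2$ only the orders $12$ and $4$ survive, and for $p = 3$ only the orders $12$, $6$ and $3$.

\begin{proof}[Proof of Theorem \ref{thm:square}]
Write $T := E(K)_{\tors} = \Cy_n \oplus \Cy_m$ with $m \mid n$ and $p \nmid m$. We may assume that $|T| \ge 5$, so $n \ge 3$. There are $m\varphi(n)$ characters of $T$ that are injective on $\Cy_n$. They have order $n$, and they are admissible because their kernels embed in $\Cy_m$. By Theorem \ref{thm:general},
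\[ n^{m\varphi(n)/2} \ \text{divides} \ c(E). \]
This gives $(mn)^2 \mid c(E)$, in every characteristic, if $m = 1$ and $\varphi(n) \ge 4$, or if $m\varphi(n) \ge 8$. The remaining groups are
\[ \Cy_6, \qquad \Cy_4 \oplus \Cy_2, \qquad \Cy_6 \oplus \Cy_2, \qquad \Cy_3 \oplus \Cy_3, \qquad \Cy_6 \oplus \Cy_3. \]
For these, when $p > 3$, formula \eqref{eq:count} gives $c(T, p) = 6^2, 8^2, 12^3, 9^2, 18^4$ respectively.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:table}]
The families are those of Theorem \ref{thm:torsion}. The integer shown is $c(T, p)$, and it divides every $c(E)$ in the family by Theorem \ref{thm:general}. By Lemma \ref{lem:witness}, Propositions \ref{prop:semistable}, \ref{prop:tame} and \ref{prop:wild} show that no larger integer does, in $22$, $13$ and $3$ families respectively. These are all $38$ families.
\end{proof}

\begin{thebibliography}{McD18}

\bibitem[AM26]{AM26}
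D. K. Angdinata and M. Melistas, \emph{Tamagawa numbers and torsion of elliptic curves over function fields}, arXiv:2609.31910 (2026).

\bibitem[CP80]{CP80}
D. Cox and W. Parry, \emph{Torsion in elliptic curves over $k(t)$}, Compositio Math. \textbf{41} (1980), 337--354.

\bibitem[HS88]{HS88}
M. Hindry and J. Silverman, \emph{The canonical height and integral points on elliptic curves}, Invent. Math. \textbf{93} (1988), 419--450.

\bibitem[Igu59]{Igu59}
J. Igusa, \emph{Fibre systems of Jacobian varieties. III. Fibre systems of elliptic curves}, Amer. J. Math. \textbf{81} (1959), 453--476.

\bibitem[Igu68]{Igu68}
J. Igusa, \emph{On the algebraic theory of elliptic modular functions}, J. Math. Soc. Japan \textbf{20} (1968), 96--106.

\bibitem[KM85]{KM85}
N. Katz and B. Mazur, \emph{Arithmetic moduli of elliptic curves}, Ann. of Math. Stud. 108, Princeton University Press, 1985.

\bibitem[Lor11]{Lor11}
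D. Lorenzini, \emph{Torsion and Tamagawa numbers}, Ann. Inst. Fourier (Grenoble) \textbf{61} (2011), 1995--2037.

\bibitem[McD18]{McD18}
R. McDonald, \emph{Torsion subgroups of elliptic curves over function fields of genus 0}, J. Number Theory \textbf{193} (2018), 395--423.

\bibitem[Mir92]{Mir92}
R. Miranda, \emph{Torsion sections of semistable elliptic surfaces}, arXiv:alg-geom/9208004 (1992).

\bibitem[MS93]{MS93}
R. Miranda and P. Stiller, \emph{Torsion sections of elliptic surfaces}, arXiv:alg-geom/9310006 (1993).

\bibitem[Shi90]{Shi90}
T. Shioda, \emph{On the Mordell--Weil lattices}, Comment. Math. Univ. St. Pauli \textbf{39} (1990), 211--240.

\bibitem[Sil94]{Sil94}
J. Silverman, \emph{Advanced topics in the arithmetic of elliptic curves}, Grad. Texts in Math. 151, Springer, 1994.

\bibitem[Sil09]{Sil09}
J. Silverman, \emph{The arithmetic of elliptic curves}, second edition, Grad. Texts in Math. 106, Springer, 2009.

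\bibitem[Tat95]{Tat95}
J. Tate, \emph{A review of non-Archimedean elliptic functions}, in: Elliptic curves, modular forms, \& Fermat's last theorem (Hong Kong, 1993), International Press, 1995, 162--184.

\bibitem[Ulm11]{Ulm11}
D. Ulmer, \emph{Elliptic curves over function fields}, in: Arithmetic of $L$-functions, IAS/Park City Math. Ser. 18, Amer. Math. Soc., 2011, 211--280.

\end{thebibliography}

\end{document}
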